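\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\gp}{\operatorname{gp}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Wr}{\mathbin{\mathrm{Wr}}}
\newcommand{\rwr}{\mathbin{\mathrm{wr}}}

\begin{document}

\title{Sharp embedding theorems for solvable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every finitely generated group of a variety $\cM$ embeds in a $2$-generated group of $\cM\cA$, where $\cA$ is the variety of abelian groups. In particular, a finitely generated (finite) solvable group of derived length $l$ embeds in a $2$-generated (finite) solvable group of length at most $l+1$. This answers the strong form of a question of Mikaelian and Olshanskii, and improves Roman'kov's bound of four generators. For countable groups whose abelianization is the product of a free abelian group and a finite group, the optimal number of generators is three. For any other abelianization there is a counterexample to finite generation. We also determine which countable solvable groups of length $l$ embed in finitely generated solvable groups of length $l+1$.
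\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a countable group in a variety $\cM$, and let $\cA$ be the variety of abelian groups. We ask when $G$ lies in a finitely generated group $H\in\cM\cA$, and how many generators $H$ needs. We show that two generators are enough if $G$ is finitely generated. We then find the exact limits of this result for countable groups, both for arbitrary varieties and for solvable groups.

G.~Higman, B.~H.~Neumann and H.~Neumann \cite{HNN} proved that countable groups embed in $2$-generated groups. B.~H.~Neumann and H.~Neumann \cite{NN} showed that for $G\in\cM$ the overgroup can be taken in $\cM\cA^2$. So two extra steps of the derived series always suffice. One step does not always suffice: by P.~Hall \cite{Hall54,Hall59}, finitely generated metabelian groups satisfy the maximal condition on normal subgroups and are residually finite, so they do not contain $\Q$.

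V.~H.~Mikaelian and A.~Yu.~Olshanskii settled the case of abelian $G$. Write $A^{(\omega)}$ for the direct sum of countably many copies of $A$. A \emph{Hall group} is a subgroup of $(\Z_n\oplus\Z[1/n])^{(\omega)}$ for some $n$. It is the direct product of a group of finite exponent and a torsion-free group \cite[Remark 1]{MO}.

\medskip
\noindent{\bf Theorem} (Mikaelian, Olshanskii \cite{MO}). \emph{An abelian group embeds in a finitely generated metabelian group if and only if it is a Hall group. In this case it embeds in a $2$-generated metabelian group.}
\medskip

The strongest results known to us for non-abelian $G$ are due to V.~A.~Roman'kov \cite{Rom}. He embedded a countable group $G\in\cM$ in a $4$-generated group of $\cM\cA$ when its abelianization is the direct product of a free abelian group and a finite group. This covers all finitely generated groups, and he gave a version for finite groups. He obtained two generators when the abelianization is free abelian, and expected that the number $4$ could not be lowered in general.

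Two of our devices come from this earlier work. Separating finitely many elements by iterated differences in two directions is the idea of \cite[Lemma 9]{Rom}. Recovering values of a function from commutators with sparse translates or with elements of a top wreath product goes back to \cite{NN}. We save generators by merging the function with one of the shifts, on a subgroup where the function acts trivially. A generator of this form appears in the metabelian setting in \cite[Section 3]{MO}.

We write $g^f=f^{-1}gf$, $[g,f]=g^{-1}g^f$, $[g,f,h]=[[g,f],h]$ and $G_{ab}=G/G'$. The subgroup generated by $X$ is $\gp(X)$, and $\Z_n$ is the cyclic group (or ring) of order $n$. The variety of groups of exponent dividing $n$ is $\cB_n$. Note that $H\in\cM\cA$ if and only if $H'\in\cM$.

The Cartesian wreath product $A\Wr B$ is the semidirect product of $B$ and the base group of all functions $B\to A$, with $f^b(x)=f(bx)$. The direct wreath product is $A\rwr B$. By the Kaloujnine--Krasner theorem \cite{KK}, if $N$ is normal in $G$, then $G$ embeds in $N\Wr(G/N)$ compatibly with the projections onto $G/N$. If $B\le B_1$, then $A\Wr B\le A\Wr B_1$, functions being extended by $1$.

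\section{Main results}

Mikaelian and Olshanskii \cite[Problem 2]{MO} asked whether each finitely generated solvable group of derived length $l\ge2$ embeds in a $2$-generated solvable group of length $l+1$, or at least in a $k(l)$-generated one. This is Question 18.73 in \cite{Kour}. The weaker form was answered in \cite{Rom}. We answer the stronger form. Below, $\cM$ and $\cN$ denote varieties of groups.

\begin{theorem}\label{th:1}
Every finitely generated group $G$ embeds in a $2$-generated subgroup of $G\Wr\Z^2$. If $G$ is generated by $m$ elements whose orders divide $e$, then $G$ embeds in a $2$-generated subgroup of $G\rwr\Z_s^2$, where $s=me^m$.
\end{theorem}

\begin{corollary}\label{co:2}
\begin{enumerate}
\item Every finitely generated group $G\in\cM$ embeds in a $2$-generated group $H\in\cM\cA$. In particular, if $G$ is solvable of derived length $l$, then $H$ can be chosen solvable of length at most $l+1$.
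\item If $G$ is finite, a finite $p$-group, or of finite exponent, then $H$ can be chosen with the same property.
\end{enumerate}
\end{corollary}

Under the more general hypothesis of \cite[Theorem 3]{Rom} we need one more generator.

\begin{theorem}\label{th:3}
Let $G$ be a countable group such that $G_{ab}$ is the direct product of a free abelian group and a finite group. Then $G$ embeds in a $3$-generated subgroup of $G\Wr\Z^3$. So if $G\in\cM$, then $G$ embeds in a $3$-generated group of $\cM\cA$.
\end{theorem}

Neither the hypothesis on $G_{ab}$ nor the number $3$ can be improved, whatever construction is used.

\begin{theorem}\label{th:4}
\begin{enumerate}
\item Let $A$ be a countable abelian group that is not the direct product of a free abelian group and a finite group. There are a variety $\cM$ and a countable group $G\in\cM$ with $G_{ab}\simeq A$ that embeds in no finitely generated group of $\cM\cA$.
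\item There are a variety $\cM$ and a group in $\cM$ that satisfies the hypothesis of Theorem \ref{th:3} and embeds in no $2$-generated group of $\cM\cA$.
\end{enumerate}
\end{theorem}

We do not decide, for each individual abelianization allowed in Theorem \ref{th:3}, whether two or three generators are needed.

For varieties of the form $\cN\cA$, and so for solvable groups, much more is true.

\begin{theorem}\label{th:5}
Let $G$ be a countable group with a normal subgroup $N\in\cN$ such that $G/N$ is a Hall group. Then $G$ embeds in a $2$-generated group of $\cN\cA^2$.
\end{theorem}

\begin{corollary}\label{co:6}
A countable solvable group of derived length $l$ whose abelianization is a Hall group embeds in a $2$-generated solvable group of length at most $l+1$.
\end{corollary}

This follows by taking $N=G'$. The case $l=1$ shows that no other abelianization can be allowed.

Mikaelian and Olshanskii \cite[Problem 1]{MO} also asked for a criterion, like theirs for $l=1$, for a countable solvable group of length $l\ge2$ to embed in a finitely generated solvable group of length $l+1$. Let $R$ be a commutative noetherian ring. We call an $R$-module a \emph{Hall module} if it embeds in a module
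\begin{equation}\label{eq:hall}
L_1[1/f_1]^{(\omega)}\oplus\dots\oplus L_k[1/f_k]^{(\omega)},
\end{equation}
where the $L_i$ are finitely generated $R$-modules and $f_i\in R$. The Hall $\Z$-modules are the Hall groups.

\begin{theorem}\label{th:7}
For a countable group $G$ the following are equivalent.
\begin{enumerate}
\item $G$ embeds in a finitely generated group of $\cN\cA^2$.
\item $G$ has a normal subgroup $N\in\cN$ such that $G/N$ embeds in a finitely generated metabelian group.
\item $G$ has normal subgroups $N\le K$ such that $N\in\cN$, the group $G/K$ is finitely generated abelian, and $K/N$ is abelian and is a Hall module over $\Z[G/K]$.
\end{enumerate}
\end{theorem}

The case $\cN=\cA^{l-1}$ is the requested criterion. In contrast with $l=1$, the number of generators is unbounded here.

\begin{theorem}\label{th:8}
For all $l\ge2$ and $k\ge1$ there is a countable solvable group of derived length $l$ that embeds in a finitely generated group of $\cA^{l+1}$, but in no $k$-generated one.
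\end{theorem}

\section{Proof of Theorem \ref{th:1}}

For $\varphi:\Z^2\to\Z$ put $\Delta_x\varphi=\varphi(x+1,y)-\varphi(x,y)$, and define $\Delta_y$ similarly. Then
\begin{equation}\label{eq:diff}
\Delta_x^i\Delta_y^{n-i}\left(\binom xj\binom y{n-j}\right)=\delta_{ij}\qquad(0\le i,j\le n),
\end{equation}
because for $i\ne j$ one of the two factors is differenced more times than its degree.

Let $G=\gp(g_0,\dots,g_{m-1})$. Let $a,b$ be the standard basis of $\Z^2$, so that $f^a(x,y)=f(x+1,y)$ and $f^b(x,y)=f(x,y+1)$ in $G\Wr\Z^2$. Let $E$ consist of the functions of the form
\[
f(mx+j,y)=g_j^{\varphi_j(x,y)}\qquad(0\le j<m),
\]
with integer exponents $\varphi_j$. This is an abelian subgroup, normalized by $a^m$ and $b$. Define $d\in E$ by the exponents $\binom x{j+1}\binom y{m-1-j}$, and put
\[
H=\gp(a,bd).
\]

For $f\in E$, passing to $[f,a^m]$ applies $\Delta_x$ to all exponents. Since $E$ is abelian, $[f,bd]=[f,b]$, and passing to this commutator applies $\Delta_y$. So $H\cap E$ is closed under both operations. It contains the element $[bd,a^m]=[d,a^m]$, whose exponents are $\binom xj\binom y{m-1-j}$.

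By \eqref{eq:diff}, for each $i$ the group $H$ contains the function $f_i$ equal to $g_i$ where the first coordinate is $i$ modulo $m$, and to $1$ elsewhere. Then $f_i^{a^i}$ equals $g_i$ on $m\Z\times\Z$ and $1$ elsewhere. These $m$ functions generate a copy of $G$ in $H$.

Now let $g_j^e=1$ for all $j$. Modulo $e$, the function $\binom xk$ has period $e^k$. Indeed, if $\varphi(x+1)-\varphi(x)$ has period $t$ modulo $e$, then $\varphi(x+t)-\varphi(x)$ is constant modulo $e$, so $\varphi$ has period $et$. Hence $d$ lies in the group $D_s$ of functions with period $s=me^m$ in both coordinates. The natural map $D_s\rtimes\Z^2\to G\rwr\Z_s^2$ is injective on $D_s$, which contains our copy of $G$. So the image of $H$ contains $G$. \qed

\medskip
\noindent{\bf Proof of Corollary \ref{co:2}.} Both wreath products lie in $\cM\cA$. The second is finite, or of finite exponent, if $G$ is. For a finite $p$-group take $e$ and $m$ to be powers of $p$, adding trivial generators if necessary. \qed

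\section{Proof of Theorem \ref{th:3}}

Let $G_0$ be the preimage in $G$ of the finite factor of $G_{ab}$. Choose a sequence $h_1,h_2,\dots$ in $G$ and $m\ge1$ such that $G_0=\gp(h_1,\dots,h_m)G'$ and every element of $G$ occurs among the $h_j$ with $j>m$.

Let $a,b,c$ be the standard basis of $\Z^3$. Let $E$ be the group of functions $\Z^3\to G$ that take values in $\gp(h_j)$ on the plane $z=2^j$, for each $j\ge1$, and are trivial elsewhere. It is abelian and normalized by $a$ and $b$. Define $d\in E$ by
\[
d(x,y,2^j)=h_j^{\binom x{j+1}\binom y{m-j}}\quad(j\le m),\qquad d(x,y,2^j)=h_j^x\quad(j>m),
\]
and put $H=\gp(a,bd,c)$. The element $w=[bd,a]=[d,a]$ has exponent $\binom xj\binom y{m-j}$ on the plane $z=2^j$ for $j\le m$, and exponent $1$ for $j>m$.

For $g\in G$ let $\hat g$ be the function equal to $g$ on the plane $z=0$ and to $1$ elsewhere. As in the previous section, $H\cap E$ is closed under $\Delta_x$ and $\Delta_y$. Apply $\Delta_x^i\Delta_y^{m-i}$ to $w$ and conjugate by $c^{2^i}$. By \eqref{eq:diff} this gives $\hat h_i\in H$ for $1\le i\le m$.

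For $j>m$ write
\[
w^{c^{2^j}}=\hat h_jw_j,
\]
where $w_j$ is supported on the planes $z=2^k-2^j$ with $k\ne j$. A nonzero integer has at most one such representation. So the $w_j$ have pairwise disjoint supports, which miss the plane $z=0$. Therefore $H$ contains $[\hat h_iw_i,\hat h_jw_j]=[\hat h_i,\hat h_j]$ for all $i,j>m$. It follows that $\hat g\in H$ for all $g\in G_0$.

Choose a set $J$ of indices $j>m$ such that the $h_j$, $j\in J$, give a basis of the free abelian group $G/G_0$. The $w_j$ commute, so there is a homomorphism $\theta$ on $G$, trivial on $G_0$, with $\theta(h_j)=w_j$ for $j\in J$. The map $g\mapsto\hat g\,\theta(g)$ is an injective homomorphism. It sends $G_0$ and each $h_j$, $j\in J$, into $H$. So it embeds $G$ in $H$. \qed

\section{Proof of Theorem \ref{th:4}}

We begin with two auxiliary constructions. The first gives a variety in which prescribed finite quotients of a group extend to all of its overgroups.

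We use the theorem of Olshanskii \cite{Ol} and Vaughan-Lee \cite{VL} that some locally finite variety $\cL_0$ has uncountably many subvarieties. One of them is not defined in $\cL_0$ by finitely many laws. Adding its laws one at a time gives a strictly descending chain $\cL_0\supset\cL_1\supset\cdots$. The ultrafilter argument below is that of J\'onsson's lemma \cite{Jon}. For related retraction properties of finite monolithic groups, see \cite{KMO}.

\begin{lemma}\label{le:9}
Let $\Gamma$ be a countable group in $\cU=\cA^2\cB_n$, and let $\pi_j:\Gamma\to P_j$ $(j\ge1)$ be epimorphisms onto finite groups. There are a variety $\cM\supseteq\cA$ and a countable group $G=B\rtimes\Gamma\in\cM$, with $B$ perfect and periodic, that have the following property. Regard $\pi_j$ as defined on $G$. If $G'\le G_1\le G$, $\pi_j(G_1)=P_j$ and $G_1\le K\in\cM$, then $\pi_j|_{G_1}$ extends to a homomorphism $K\to P_j$.
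\end{lemma}

\begin{proof}
Take a finite non-abelian simple group $\Omega$ whose exponent $e$ does not divide $n$, so that $\Omega\notin\cU$. Take a finite direct power $\Theta$ of $\Omega$ containing an element $c$ of order $e$. Choose finite groups $T_j\in\cL_{j-1}\setminus\cL_j$. Let $Y_j$ be the normal closure of $\Theta$ in $T_j\rwr\Theta$, and put
\[
S_j=\Omega\rwr Y_j,\qquad X_j=S_j\rwr P_j,\qquad \cV_j=\cB_e\cL_j\cB_e\cU.
\]
Replacing the $T_j$ by direct powers, we may assume $|X_1|\le|X_2|\le\cdots$. The group $S_j$ is generated by copies of $\Omega$. Each of $S_j$ and $X_j$ has a unique minimal normal subgroup, which is a direct power of $\Omega$. Clearly $X_i\in\cV_j$ for $i>j$.

We claim that $X_j\notin\cV_j$. Otherwise $S_j\in\cB_e\cL_j\cB_e$, since $S_j$ has no nontrivial quotient in $\cU$. A normal subgroup of $S_j$ that is not in the base group contains $\Omega\rwr\Z_p$ for some prime $p$, and this group has exponent $pe$. Hence $Y_j\in\cL_j\cB_e$. So the $e$-th powers in $Y_j$ generate a group in $\cL_j$, which lies in the base of $T_j\rwr\Theta$. Take $t\in T_j$ and $\sigma\in\Theta\setminus\gp(c)$. The function $f$ with $f(1)=t$, $f(\sigma)=t^{-1}$ and all other values $1$ is a commutator with $\sigma^{-1}$, so it lies in $Y_j$. The function $(cf)^e$ has value $t$ at $1$. Thus $T_j\in\cL_j$, a contradiction.

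Let $\cM$ be generated by $\cU$ and all the $X_j$. Let $B$ be the restricted direct product of the base groups of the $S_j\rwr P_j$, with $\Gamma$ acting through the $\pi_j$. Then $G=B\rtimes\Gamma$ embeds in $\Gamma\times\prod_jX_j$, so $G\in\cM$.

Let $j$, $G_1$ and $K$ be as in the statement. Since $B\le G_1$, the projection $G_1\to X_j$ is onto. The group $K$ is a quotient of a subgroup $\tilde K$ of a Cartesian product $\prod_{\lambda\in\Lambda}K_\lambda$, in which one factor $K_0$ lies in $\cV_j$ and all other factors are among $X_1,\dots,X_j$. Let $\tilde G\le\tilde K$ be the preimage of $G_1$, and let $\rho:\tilde G\to X_j$ be the induced epimorphism.

For $J\subseteq\Lambda$ let $\tilde G_J$ consist of the elements of $\tilde G$ whose components in $J$ are trivial. Call $J$ \emph{small} if $\rho(\tilde G_J)\ne1$. Subsets of small sets are small, and $\Lambda$ is not small. By the claim, $\{0\}$ is small. A union of two small sets $J,J'$ is small, because $[\tilde G_J,\tilde G_{J'}]\le\tilde G_{J\cup J'}$ and the minimal normal subgroup of $X_j$ is non-abelian. So some ultrafilter on $\Lambda$ contains no small set.

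The corresponding ultraproduct is one of the groups $X_i$, $i\le j$. We obtain $\eta:\tilde K\to X_i$ with $\ker\eta\cap\tilde G\le\ker\rho$. Thus $\eta(\tilde G)$ maps onto $X_j$. Since $|X_i|\le|X_j|$, we have $\rho=\theta\eta|_{\tilde G}$ for an isomorphism $\theta:X_i\to X_j$. The kernel of $\tilde K\to K$ lies in $\ker\rho$, so $\theta\eta$ factors through $K$. Composing with $X_j\to P_j$ gives the extension.
\end{proof}

The second construction supplies the groups $\Gamma$. Let $\Sigma$ be a finite non-abelian simple group, realized by the permutation matrices of its regular representation. Consider block matrices
\begin{equation}\label{eq:mat}
g=\begin{pmatrix}\varepsilon I_r&X&Z\\0&\sigma&Y\\0&0&I_r\end{pmatrix},\qquad \varepsilon=\pm1,\quad\sigma\in\Sigma,
\end{equation}
over $\Z$ or $\Z_Q$, and write $\varepsilon(g)$, $X(g)$, $Z(g)$ for the blocks. These matrices form a group in $\cA^2\cB_{2|\Sigma|}$.

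Let $\Pi=\Pi(\Sigma,r,q)$ be the group of integer matrices \eqref{eq:mat} in which $\varepsilon=1$, the blocks $X$ and $Z$ are divisible by $q$, and all rows of $X$ and all columns of $Y$ have sum $0$. This group is generated by conjugates of $\Sigma$, and in particular is perfect. Indeed, the augmentation ideal of $\Z\Sigma$ equals its square. So commutators with $\Sigma$ generate the unipotent elements with a single off-diagonal block $X$, and those with a single block $Y$. Commutators of these have corner blocks $XY$, and such products span all matrices divisible by $q$.

Let $\zeta$ be the matrix with $Z=I_r$ that otherwise agrees with the identity. It commutes with all matrices having $\varepsilon=1$. Let $\iota$ be the diagonal matrix with $\varepsilon=-1$. Put $\Pi^+=\gp(\zeta)\Pi$ and, when $q=2$, put $\Pi^\pm=\gp(\iota,\zeta)\Pi$. On these groups the congruence $Z(g)\equiv\tau(g)I_r\pmod q$ defines a homomorphism $\tau$ to $\Z_q$. We have $\Pi^+/\Pi\simeq\Z_q$ and $\Pi^\pm/\Pi\simeq\Z_2^2$. The map $\tau$ is still defined after reduction modulo a multiple of $q$.

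\begin{lemma}\label{le:10}
Let $g_1,\dots,g_k$ be matrices \eqref{eq:mat} over $\Z_Q$, where $r>k|\Sigma|$. Write $Z\sim Z'$ if the columns of $Z-Z'$ lie in the subgroup $C\le\Z_Q^r$ generated by the columns of all $X(g_i)$. Then
\[
Z(gg')\sim Z(g)+\varepsilon(g)Z(g')\qquad\text{for }g,g'\in\gp(g_1,\dots,g_k).
\]
If $Z$ is invertible and $nZ\sim0$, then $Q$ divides $n$.
\end{lemma}

\begin{proof}
The product $gg'$ has blocks $\varepsilon X'+X\sigma'$ and $Z+\varepsilon Z'+XY'$. So the columns of $X(g)$ lie in $C$ for all $g$ in the subgroup, and the formula follows. If $nZ\sim0$ with $Z$ invertible, then $(n\Z_Q)^r\le C$. Every subgroup of $C$ is generated by fewer than $r$ elements, so $n\Z_Q=0$.
\end{proof}

In the rest of this section $G$ and $\cM$ are given by Lemma \ref{le:9}, so that $G_{ab}\simeq\Gamma_{ab}$. When $G\le H\in\cM\cA$, we put $K=H'\in\cM$ and $G_1=G\cap K$. Then $G'\le G_1$, the group $G/G_1$ embeds in $H/K$, and every perfect subgroup of $G$ lies in $K'$.

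\medskip
\noindent{\bf Proof of part (1).} If $A$ is not a Hall group, the group $A$ itself and the variety $\cA$ give the example, by \cite{MO}. Otherwise $A$ is the product of a direct sum of cyclic groups of bounded orders and a torsion-free group. So $A$ has a direct factor that is either $\Z_q^{(\omega)}$, with $q$ a prime power, or torsion-free and not free. Since $\cM\supseteq\cA$, it suffices to treat this factor and then multiply $G$ by a complement.

\smallskip
\emph{Case 1: $A=\Z_q^{(\omega)}$, where $q$ is a power of a prime $p$.} Let $P_j$ be the reduction modulo $q^j$ of $\Pi^+$ for $\Sigma=A_5$ and $r=61$. Let $\Gamma$ be the restricted direct product of the $P_j$, with projections $\pi_j$. Then $G_{ab}\simeq A$ and $G$ is periodic.

Suppose that $G\le H\in\cM\cA$ with $H$ finitely generated. Then $G_1$ has finite index in $G$. If $\pi_j(G_1)\ne P_j$, then $G_1$ lies in the kernel of $\tau\pi_j$ modulo $p$. These kernels are distinct, so $\pi_j(G_1)=P_j$ for all large $j$.

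Let $K_n$ be generated by $K'$ and all $g\in K$ with $g^{n!}=1$. The $K_n$ form an ascending chain of normal subgroups of $H$ containing $H''$. This chain stabilizes, so $G_1\le K_n$ for some $n$. Take $j$ so large that $\pi_j(G_1)=P_j$ and $q^j\nmid n!$, and extend $\pi_j|_{G_1}$ to $K$. If $g\in P_j$ and $g^{n!}=1$, then $n!Z(g)\sim0$ by Lemma \ref{le:10} with $k=1$. So $Z(g)$ is not invertible, and $\tau(g)\in p\Z_q$. Hence $\tau\pi_j(K_n)\le p\Z_q$, contrary to $\pi_j(G_1)=P_j$.

\smallskip
\emph{Case 2: $A$ is torsion-free and not free.} Write $A=F/E$, where $F$ is a countable free abelian group and $E$ has an infinite basis $z_1,z_2,\dots$. For all $m,Q\ge1$ fix a homomorphism $\lambda_{m,Q}:F\to\Z_Q$ that sends $z_m$ to $1$ and the other $z_i$ to $0$. It exists because $E/E^Q$ embeds in $F/F^Q$ and the ring $\Z_Q$ is self-injective.

Call a \emph{datum} $\Delta$ a finite presentation of a group $\tilde H$, together with elements $w_1,\dots,w_s\in\tilde H'$ and $e_1,\dots,e_s\in F$. Let $\beta_\Delta(m)$ be the least $k$ for which there are $Q,n_1,\dots,n_s$ such that
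\begin{equation}\label{eq:wit}
\lambda_{m,Q}(e_1^{n_1}\cdots e_s^{n_s})\ne0,\qquad w_1^{n_1}\cdots w_s^{n_s}=x_0^Q\prod_{i=1}^k[x_i,y_i]
\end{equation}
for some $x_i,y_i\in\tilde H'$. If there is no such $k$, put $\beta_\Delta(m)=0$. There are only countably many data. So we can choose positive integers $r_m$ such that, for each $\Delta$,
\begin{equation}\label{eq:rm}
r_m>60(2\beta_\Delta(m)+1)\quad\text{for all large }m.
\end{equation}

Let $\Pi_m=\Pi(A_5,r_m,1)$, with central element $\zeta_m$. Let $\Gamma$ be the central product of $F$ and all the $\Pi_m$ in which $z_m$ is identified with $\zeta_m$. Then $\Gamma_{ab}\simeq A$. Define $\pi_{m,Q}$ on $\Gamma$ by reducing $\Pi_m$ modulo $Q$, killing the other $\Pi_i$, and sending $f\in F$ to $\zeta_m^{\lambda_{m,Q}(f)}$. Apply Lemma \ref{le:9} to this countable family.

Suppose that $G\le H\in\cM\cA$ with $H$ finitely generated. The images of the $\pi_{m,Q}$ are perfect, so every $\pi_{m,Q}|_{G_1}$ is onto and extends to $K$. Also $E\le K'$, and $F/(F\cap K)$ is finitely generated. By Pontryagin's criterion \cite[4.2.3]{Rob}, $A$ has a subgroup of finite rank that is not finitely generated. Hence $(F\cap K)/E$ also has such a subgroup $A_0$. Let $e_1,\dots,e_s\in F\cap K$ represent a maximal independent subset of $A_0$. Every $f\in F$ representing an element of $A_0$ satisfies a relation
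\begin{equation}\label{eq:rel}
f^Q=e_1^{n_1}\cdots e_s^{n_s}\prod_m z_m^{c_m},\qquad Q\ge1.
\end{equation}

There are arbitrarily large $m$ for which some relation \eqref{eq:rel} has $Q\nmid c_m$. Otherwise, for some $m_0$, each element of $A_0$ would have a representative with a positive power in $\gp(e_1,\dots,e_s,z_1,\dots,z_{m_0})$. These representatives would lie in a subgroup of $F$ of finite rank, and $A_0$ would be finitely generated. For such an $m$ and such a relation, $e_1^{n_1}\cdots e_s^{n_s}$ is a $Q$-th power in $K/K'$, and $\lambda_{m,Q}$ takes the value $-c_m\ne0$ on it.

By the maximal condition in the free metabelian group, there is a finitely presented group $\tilde H$ with an epimorphism onto $H$ that induces an isomorphism $\tilde H/\tilde H''\simeq H/H''$. Lift the $e_i$ to $w_i\in\tilde H'$, and let $\Delta$ be the resulting datum. We have shown that \eqref{eq:wit} has a solution for arbitrarily large $m$.

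Take such an $m$ satisfying \eqref{eq:rm}, and a solution of \eqref{eq:wit} with $k=\beta_\Delta(m)$. Map it to $K$ and apply the extension of $\pi_{m,Q}$. We find that, modulo $Q$, a power $\zeta_m^c$ with $Q\nmid c$ is the product of a $Q$-th power and $k$ commutators in $\Pi_m$. Lemma \ref{le:10}, applied to the $2k+1$ matrices involved, gives $cI_{r_m}\sim0$, and so $Q\mid c$. This contradiction proves part (1). \qed

\medskip
\noindent{\bf Proof of part (2).} Let $\Sigma_1,\Sigma_2,\Sigma_3$ be the simple groups of orders $60$, $168$, $1092$. None of these orders divides another. Take $q=2$ and $r>2\cdot1092$. For $j=1,2$ let $R_j$ be the reduction modulo $4$ of $\Pi^+$ for $\Sigma_j$. For $j\ge3$ let $R_j$ be the reduction modulo $2^j$ of $\Pi^\pm$ for $\Sigma_3$. Denote by $\Pi_j,\zeta_j,\iota_j$ the images of $\Pi,\zeta,\iota$ in $R_j$. Denote by $\Pi_\infty,\zeta_\infty$ the diagonal images of $\Pi,\zeta$ in $\prod_{j\ge3}R_j$.

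Let $F$ be free abelian with basis $f_3,f_4,\dots$. Let $\Gamma\le F\times\prod_{j\ge1}R_j$ be generated by all the $\Pi_j$, by $\Pi_\infty$, and by
\[
u_1=\zeta_2\zeta_\infty,\qquad u_2=\zeta_1\zeta_\infty,\qquad a_j=f_j\iota_j\quad(j\ge3).
\]
Put $u_3=u_1^{-1}u_2$. The $\Pi_j$ and $\Pi_\infty$ generate a perfect normal subgroup with abelian quotient, and it contains $u_1^2$ and $u_2^2$. So it is $\Gamma'$. Projecting to $F$ and applying $\tau$ in $R_1$ and $R_2$, we see that $\Gamma_{ab}\simeq F\times\Z_2^2$.

Let $\rho_j:\Gamma\to R_j$ be the projection, and let $\alpha_j:\Gamma\to\Z_4$ be the exponent of $f_j$ modulo $4$. A check on the generators gives
\begin{equation}\label{eq:comp}
\tau\rho_j=\tau\rho_1+\tau\rho_2,\qquad \varepsilon\rho_j=(-1)^{\alpha_j}\qquad(j\ge3).
\end{equation}
For $3\le j_0\le n$ let $\pi_{j_0,n}$ be the map onto its image whose components are $\rho_1,\rho_2$ and all $\rho_j,\alpha_j$ with $j_0\le j\le n$. Apply Lemma \ref{le:9} to this family. The direct power $G^{17}$ lies in $\cM$ and satisfies the hypothesis of Theorem \ref{th:3}. Suppose that it embeds in a $2$-generated group $H\in\cM\cA$.

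\smallskip
\emph{Step 1: extending the homomorphisms.} There are at most $16$ homomorphisms $\Z_2^2\to H/K$. So two of the $17$ factors induce the same map on the torsion subgroup of $G_{ab}$. Identify $G$ with the diagonal of these two factors. Then $u_1,u_2\in G_1$.

Only finitely many homomorphisms $G\to\Z_2$ vanish on $G_1$. So there is $j_0\ge3$ with the following property:
\begin{equation}\label{eq:j0}
\text{a homomorphism $G\to\Z_2$ that kills $G_1$ and all $a_j$, $j<j_0$, is trivial.}
\end{equation}
The abelianization of $\pi_{j_0,n}(G)$ is a $2$-group, and $G'\le G_1$. Hence \eqref{eq:j0} gives $\pi_{j_0,n}(G_1)=\pi_{j_0,n}(G)$, and $\pi_{j_0,n}|_{G_1}$ extends to $K$ for every $n$. As $K$ is countable, a subsequence of these extensions converges pointwise in each component. Thus $\rho_1,\rho_2$ and all $\rho_j,\alpha_j$ with $j\ge j_0$ extend from $G_1$ to $K$ so that \eqref{eq:comp} holds on $K$. We keep the same names for the extensions. Put $t_1=\tau\rho_1$, $t_2=\tau\rho_2$ and $t_3=t_1+t_2=\tau\rho_{j_0}$.

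\smallskip
\emph{Step 2: for $h\in H$, $1\le i\le3$ and $j\ge j_0$ we have $\varepsilon\rho_j(u_i^h)=1$ and $t_i(u_i^h)=0$.} Since $u_i^2\in\Gamma'\le K'$, the value $\alpha_j(u_i^h)$ is even. This gives the first equality.

Let $\rho$ be $\rho_1$, $\rho_2$ or $\rho_{j_0}$ according as $i=1$, $2$ or $3$. The element $u_i^2$ lies in a subgroup of $K$ generated by copies of the groups $\Sigma_k$ with $k\ne i$. The target of $\rho$ is an extension of a solvable group by $\Sigma_i$, so it contains no such copy. Hence $\rho(u_i^h)^2=1$. By Lemma \ref{le:10}, the block $Z$ of $\rho(u_i^h)$ is not invertible. So $t_i(u_i^h)=0$.

\smallskip
\emph{Step 3: periodicity.} The group $V=K/K'K^2$ is a cyclic module over $S=\mathbb F_2[x^{\pm1},y^{\pm1}]$, where $x,y$ act as the generators of $H$. It is generated by their commutator $v$. Write $V$ additively and regard the $t_i$ as linear forms on $V$. By Step 2, for all $s\in S$,
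\[
t_1(u_1s)=t_2(u_2s)=0,\qquad t_2(u_1s)=t_1(u_2s).
\]
Denote the last value by $\chi(s)$. Then $\chi(1)=1$. Let $\mathfrak a$ be the ideal of all $p\in S$ with $\chi(pS)=0$. If $u_1p_1+u_2p_2=0$, then multiplying by $s$ and applying $t_2$ and $t_1$ shows that $p_1,p_2\in\mathfrak a$.

Write $u_i=vs_i$ for $i=1,2$, where $s_i\ne0$, and let $s_0=\gcd(s_1,s_2)$. Then $u_1(s_2/s_0)+u_2(s_1/s_0)=0$. So $\mathfrak a$ contains two coprime elements of the two-dimensional factorial ring $S$, and $S/\mathfrak a$ is finite. Hence $x^n-1$ and $y^n-1$ lie in $\mathfrak a$ for some $n\ge1$, and $\chi=1$ on the group $\Lambda=\gp(x^n,y^n)$.

\smallskip
\emph{Step 4: the contradiction.} As an $\mathbb F_2\Lambda$-module, $V$ is finitely generated and so noetherian. Since $B\le K'$, the image of $G_1$ in $V$ lies in the $\mathbb F_2\Lambda$-span of finitely many elements $g_1,\dots,g_k\in G_1\cap\Gamma$. The element $u_1$ commutes with all generators of $\Gamma$ except the $a_j$, and $u_1^{2^j}$ commutes with $a_j$. So some $u_1^{2^m}$ commutes with all the $g_i$.

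Fix $j\ge\max(j_0,m+2)$. Let $h\in H$ represent an element of $\Lambda$, and put $w=\rho_j(u_1^h)$ and $g=\rho_j(g_i^h)$. By Steps 2 and 3, $\varepsilon(w)=1$ and $\tau(w)=1$, so $Z(w)$ is invertible. Apply Lemma \ref{le:10} to the equality $gw^{2^m}=w^{2^m}g$:
\[
Z(g)+\varepsilon(g)2^mZ(w)\sim2^mZ(w)+Z(g).
\]
If $\varepsilon(g)=-1$, then $2^{m+1}Z(w)\sim0$, which is impossible since $j>m+1$. So $\alpha_j$ modulo $2$, which is a linear form on $V$, kills the $\mathbb F_2\Lambda$-span of the $g_i$. It therefore kills $G_1$. This contradicts \eqref{eq:j0}. \qed

\section{Proof of Theorem \ref{th:5}}

Choose $n\ge2$ such that $G/N$ embeds in $(\Z_n\oplus\Z[1/n])^{(\omega)}$. We first construct a $2$-generated metabelian group $M$ to serve as the top group.

The derived subgroup of the free metabelian group on $a,b$ is a free module of rank one over $R=\Z[x^{\pm1},y^{\pm1}]$. It is generated by $\kappa=[a,b]$, and $x,y$ act as conjugation by $a,b$. Let $M$ be the quotient of this group by the submodule corresponding to the ideal $(n)\cap(x-n)\cap(y-1)\cap(x-1)$. Then $M/M'\simeq\Z^2$, and $M'$ embeds in $R_1\oplus R_2\oplus R_3\oplus R_4$, where
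\[
R_1=R/(n),\quad R_2=R/(x-n),\quad R_3=R/(y-1),\quad R_4=R/(x-1).
\]
Put $R_0=\Z[x^{\pm1},y^{\pm2}]$ and
\[
(p_1,p_2,p_3,p_4)=(n,\ x-n,\ y^2-1,\ x-1),\qquad\theta_i=(1+y)\prod_{k\ne i}p_k.
\]
The element $\theta_i$ is zero in $R_k$ for $k\ne i$, and is not a zero divisor in $R_i$. Define
\[
A=\kappa^{\theta_1R_0+\theta_2R_0},\qquad u_k=\kappa^{\theta_3x^k},\qquad v_k=\kappa^{\theta_4y^k}\quad(k\in\Z).
\]
Then $A\simeq(\Z_n\oplus\Z[1/n])^{(\omega)}$. The $u_k$ and the $v_k$ are bases of free abelian groups $U$ and $V$, and $C=AUV$ is the direct product $A\times U\times V$. Moreover
\[
u_k^a=u_{k+1},\quad u_k^b=u_k,\quad v_k^a=v_k,\quad v_k^b=v_{k+1}.
\]
Since $[a,b^2]=\kappa^{1+y}$, the subgroup $M_0=\gp(a,b^2)$ contains $A$, $U$ and $v_0$.

By the Kaloujnine--Krasner theorem, $G\le\gp(A,\varphi_1,\varphi_2,\dots)\le N\Wr A$ for some functions $\varphi_i:A\to N$. For $\varphi:A\to N$ let $\tilde\varphi:M\to N$ be trivial outside $C$ and satisfy $\tilde\varphi(\alpha uv)=\varphi(\alpha)$ for $\alpha\in A$, $u\in U$, $v\in V$. The map $\varphi\mapsto\tilde\varphi$ is an injective homomorphism that commutes with $A$. So it suffices to find a $2$-generated subgroup of $N\Wr M\in\cN\cA^2$ that contains $A$ and all $\tilde\varphi_i$.

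Let $h_i:M\to N$ be trivial outside $C$ and satisfy
\[
h_i\Big(\alpha\prod_ku_k^{\lambda_k}\prod_kv_k^{\mu_k}\Big)=\varphi_i(\alpha)^{\lambda_0\mu_0}.
\]
Then $[h_i,u_0,v_0]=\tilde\varphi_i$, and $[h_i^{\pm1},u_k,v_{k'}]=1$ unless $k=k'=0$. Put
\[
f=\prod_{i\ge1,\ j\in\Z}\big(h_i^{(-1)^j}\big)^{a^ib^j},\qquad H=\gp(a,bf).
\]
The factors of $f$ are supported in distinct cosets of $M'$, so the product is well defined. We have $f^b=f^{-1}$, whence $(bf)^2=b^2$. Therefore $H$ contains $M_0$, and in particular $A$, $U$ and $v_0$.

Since $u_k$ commutes with $b$, we have $[bf,u_k]=[f,u_k]$. Computing on each coset of $M'$ separately, we obtain for $k\ge1$
\[
[bf,u_k,v_0]=\prod_{i,j}\big[h_i^{(-1)^j},u_{k-i},v_{-j}\big]^{a^ib^j}=\tilde\varphi_k^{\,a^k}.
\]
Hence $H$ contains every $\tilde\varphi_k$. \qed

\section{Proof of Theorem \ref{th:7}}

We need two lemmas on Hall modules over a commutative noetherian ring $R$. The first uses three standard facts \cite[Theorems 6.8, 18.6, 24.1]{Mat}:
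\begin{itemize}
\item primary decomposition of noetherian modules;
\item the injective hull of the residue field of an artinian local ring is finitely generated;
\item generic freeness: a finitely generated module over a finitely generated commutative algebra over a noetherian domain becomes free over that domain after one nonzero element of the domain is inverted.
\end{itemize}

\begin{lemma}\label{le:11}
A finitely generated module $W$ over a finitely generated commutative $R$-algebra $S$ is a Hall $R$-module.
\end{lemma}

\begin{proof}
By primary decomposition we may assume that $W$ has exactly one associated prime in $S$. Let $\fp$ be its preimage in $R$. The elements of $R\setminus\fp$ act injectively on $W$, and $\fp^nW=0$ for some $n$. Factoring $\fp^n$ out of $R$ and $S$, we may assume that $\fp^n=0$. Then $R_\fp$ is artinian.

Let $E$ be the injective hull of its residue field. Choose a finitely generated $R$-submodule $L\le E$ that contains a copy of $R/\fp$ and satisfies $L_\fp=E$. The module $\Ext^1_R(R/\fp,L)$ is finitely generated and vanishes after localization at $\fp$. So it is annihilated by some $f\notin\fp$.

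Let $W_i\le W$ be the annihilator of $\fp^i$. Each $W_i/W_{i-1}$ is a finitely generated $S/\fp S$-module. By generic freeness, we may replace $f$ by a multiple outside $\fp$ so that all $(W_i/W_{i-1})[1/f]$ are free $(R/\fp)[1/f]$-modules. Their ranks are at most countable.

Put $J=L[1/f]^{(\omega)}$. Then $W_1[1/f]$ embeds in $J$. Over $R[1/f]$ we have $\Ext^1((R/\fp)[1/f],J)=0$, because $\Ext$ from a finitely generated module over a noetherian ring commutes with localization and direct sums. So the embedding extends successively to each $W_i[1/f]$, and finally to $W[1/f]$. As $\fp$ is nilpotent, every nonzero submodule of $W[1/f]$ meets $W_1[1/f]$ nontrivially. Hence the extension is injective, and $W\le W[1/f]\le J$.
\end{proof}

\begin{lemma}\label{le:12}
If $V\le V^*$, where $V$ is a Hall module and $V^*/V$ is finitely generated, then $V^*$ is a Hall module.
\end{lemma}

\begin{proof}
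Embed $V$ in the module \eqref{eq:hall}, and put $J_i=L_i[1/f_i]^{(\omega)}$. Form the pushout of the map $V[1/f_i]\to J_i$ along the inclusion $V[1/f_i]\le V^*[1/f_i]$. This is an $R[1/f_i]$-module $J_i^*=J_i+L$, with $L$ finitely generated, and the map $V\to J_i$ extends to $V^*\to J_i^*$.

The finitely generated module $L\cap J_i$ lies in the sum $J'$ of finitely many of the summands of $J_i$. If $J''$ is the sum of the others, then $J_i^*=(L+J')\oplus J''$. So $J_i^*$ is a Hall $R$-module. Finally, $V^*$ embeds in $(V^*/V)\oplus\bigoplus_iJ_i^*$.
\end{proof}

We now prove the theorem.

\smallskip
(1)$\Rightarrow$(3). Let $G\le H$, where $H$ is finitely generated and $H''\in\cN$. Put $N=G\cap H''$ and $K=G\cap H'$. Then $G/K\le H/H'$ and $K/N\le H'/H''$. The group $H'/H''$ is a finitely generated module over $\Z[H/H']$, which is a finitely generated $\Z[G/K]$-algebra. Apply Lemma \ref{le:11}.

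\smallskip
(3)$\Rightarrow$(2). Put $P=G/K$ and $V=K/N$, and embed $G/N$ in $V\Wr P$. Then $V$ becomes a $\Z P$-submodule of the base group. Choose finitely many elements that generate $G/N$ modulo $V$. Let $V^*$ be the submodule generated by $V$ and their base components. Then $G/N\le V^*\rtimes P$. By Lemma \ref{le:12}, $V^*$ embeds in a module of the form \eqref{eq:hall}, which we write as
\[
J=\bigoplus_{i=1}^kL_i[1/f_i]\otimes_\Z\Z[t^{\pm1}].
\]
Let $s_i$ act on $J$ as multiplication by $f_i$ on the $i$-th summand and trivially on the others. Then $J$ is a finitely generated module for $P^*=P\times\Z^{k+1}$, where the basis of $\Z^{k+1}$ acts as $t,s_1,\dots,s_k$. So $J\rtimes P^*$ is a finitely generated metabelian group containing $G/N$.

\smallskip
(2)$\Rightarrow$(1). Let $G/N\le M$ with $M$ finitely generated metabelian. Then $G\le\gp(M,\varphi_1,\varphi_2,\dots)\le N\Wr M$ for some functions $\varphi_i$. Let
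\[
M^*=M\times(\gp(u)\rwr\gp(a)),
\]
where $u$ and $a$ have infinite order. Put $u_k=u^{a^k}$ and $U=\gp(u_k:k\in\Z)$. Define functions $h_i,\tilde\varphi_i:M^*\to N$, trivial outside $M\times U$, by
\[
h_i\Big(\mu\prod_ku_k^{\lambda_k}\Big)=\varphi_i(\mu)^{\lambda_0},\qquad\tilde\varphi_i\Big(\mu\prod_ku_k^{\lambda_k}\Big)=\varphi_i(\mu)\qquad(\mu\in M).
\]
Put $f=\prod_{i\ge1}h_i^{a^i}$. As in the previous section, $[f,u_k]=\tilde\varphi_k^{\,a^k}$ for $k\ge1$. So the finitely generated subgroup $\gp(M^*,f)$ of $N\Wr M^*\in\cN\cA^2$ contains $\gp(M,\tilde\varphi_1,\tilde\varphi_2,\dots)$, and hence a copy of $G$. \qed

\section{Proof of Theorem \ref{th:8}}

Let $P=\Z^{k+1}$ and $M=\Z\rwr P=\Z P\rtimes P$. The group $M$ acts faithfully on $D_2=\Q\oplus\Q P$ by
\[
(\lambda,w)^p=(\lambda,wp),\qquad(\lambda,w)^v=(\lambda,w+\lambda v)\qquad(p\in P,\ v\in\Z P).
\]
The group $G_2=D_2\rtimes M$ is metabelian: its normal subgroup $\Q P\times\Z P$ is abelian and has abelian quotient. Put $G_{l+1}=\Q\rwr G_l$, and let $D_l$ be the kernel of the natural map $G_l\to M$. By induction, $G_l\in\cA^l$, $D_l\in\cA^{l-1}$, and $D_l$ is generated by copies of $\Q$. By Theorem \ref{th:7}, $G_l$ embeds in a finitely generated group of $\cA^{l+1}$.

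Every subgroup $X$ with $D_l<X\le G_l$ has derived length exactly $l$. For $l=2$ this holds because the action of $M$ is faithful. For $l>2$, the group $X$ contains $\Q\rwr Y$, where $Y$ is its image in $G_{l-1}$ and $Y>D_{l-1}$. It remains to note that $\Q\rwr Y$ has derived length one more than $Y$. This follows by induction on the length of $Y$: for $y\in Y\setminus Y'$, the subgroup $(y-1)\Q Y'\rtimes Y'$ of $(\Q\rwr Y)'$ is isomorphic to $\Q\rwr Y'$.

Now let $G_l\le H\in\cA^{l+1}$ with $H$ finitely generated. Since $H/H''$ is residually finite, $D_l\le H''$. Since $H''\in\cA^{l-1}$, the preceding paragraph gives $G_l\cap H''=D_l$. So $M$ embeds in $H/H''$. The subgroup $M\cap(H'/H'')$ is abelian and contains $M'$. It therefore lies in the centralizer of $M'$ in $M$, which is $\Z P$. Hence the image of $M$ in $H/H'$ maps onto $P=\Z^{k+1}$, and $H$ is not $k$-generated. \qed

\end{document}
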